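\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question*}{Question}

\newcommand{\mesh}{\mathrm{mesh}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[A short solution of the Nadler-Quinn problem]{A short solution\\of the Nadler-Quinn problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ammerlaan, Anu\v{s}i\'{c} and Hoehn proved that any prescribed point of an arc-like continuum is accessible in some plane embedding of that continuum.  We give a short, self-contained proof of their theorem.  The main new step is an extremal choice among the approximate lifts of the bonding maps, which takes the place of their bridging construction.
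\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A point $p$ of a continuum $X \subset \mathbb{R}^2$ is called \emph{accessible} when some arc in the plane ends at $p$ and has no other point in common with $X$.  A continuum is \emph{arc-like} when it is homeomorphic to an inverse limit of arcs.  By a theorem of Bing \cite{bing}, every arc-like continuum has a copy in the plane.  A given copy may have few accessible points: for a non-degenerate indecomposable continuum they always form a meager set \cite{mazurkiewicz}.

The \emph{Nadler-Quinn problem}, which dates from 1972 \cite{nadler, nadler-quinn}, asks whether the copy can be chosen so that a point specified in advance is accessible.  Ammerlaan, Anu\v{s}i\'{c} and Hoehn \cite{aah3} showed in 2024 that it can.  Our purpose is to give a simpler proof of their result, in the following form.

\begin{thm}[Main Theorem]
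\label{thm:main}
Let $X$ be an arc-like continuum and let $p \in X$.  Then there is an embedding $\Omega$ of $X$ into the closed upper half-plane which sends $p$ to the origin.  In particular, $\Omega(p)$ is an accessible point of $\Omega(X)$.
\end{thm}

The last assertion is witnessed by a segment approaching the origin from below.

\subsection{Recent work}
\label{sec:prev work}

Anu\v{s}i\'{c}, Bruin and \v{C}in\v{c} \cite{abc} showed that $p$ can be made accessible when its coordinates avoid the zig-zags of the bonding maps, and Anu\v{s}i\'{c} \cite{anusic} removed zig-zags in a class of examples by factoring the bonding maps and regrouping the factors.  The general solution occupies three papers.  In \cite{aah1}, zig-zags are described by radial departures, and a canonical factor of an interval map, the radial contour factor, is introduced.  In \cite{aah2}, a lift through this factor is modified piece by piece, by means of bridging lemmas, to eliminate negative radial departures.  In \cite{aah3}, a theory of truncations and Mioduszewski's theorem \cite{mioduszewski} extend the method from simplicial inverse systems to arbitrary ones.

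We keep the strategy of those papers, and three of our four lemmas are finite versions of their ideas, as indicated where they occur.  The savings come from two changes.  First, instead of constructing a good lift, we take one which minimizes the size of a certain finite set; a single exchange shows that it is good (Lemma~\ref{lem:extremal}).  Second, we remove zig-zags only at a finite scale, chosen after the current approximation to the embedding is known.  There is then no need to produce a new inverse system for $X$, to estimate meshes of preimages, or to assume that the bonding maps are piecewise-linear.  No result from the papers cited is used in the proof.

\subsection{Overview of paper}
\label{sec:overview}

Section~\ref{sec:inversions} defines inversions, and shows that a map without them can be approximated by an arc in the half-plane.  Section~\ref{sec:itineraries} shows that, up to a small error, all interval maps factor through finitely many models.  The extremal argument is in Section~\ref{sec:extremal}.  These ingredients are combined in Section~\ref{sec:main proof}, and Section~\ref{sec:discussion} contains some closing remarks.

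\subsection{Preliminaries}
\label{sec:prelim}

All \emph{maps} are continuous.  Write $I = [-1,1]$, $\HH = \mathbb{R} \times [0,\infty)$ and $o = \langle 0,0 \rangle$.  The plane carries the maximum norm $\|\cdot\|$.  Two real-valued maps are \emph{$\varepsilon$-close} if they differ by at most $\varepsilon$ at every point.  A \emph{unit fraction} is the reciprocal of a positive integer.

A map $f \colon I \to I$ is \emph{pointed} if $f(0) = 0$.  By a \emph{path} we mean a map $\gamma \colon [0,1] \to I$ with $\gamma(0) = 0$.  The \emph{right half} and the \emph{left half} of a pointed map $f$ are the paths $w \mapsto f(w)$ and $w \mapsto f(-w)$.  A path $\gamma$ \emph{reaches $a$ before $b$} if there is $w$ such that $\gamma(w) = a$ and $b \notin \gamma([0,w])$; it need not reach $b$ at all.  No path reaches both $a$ before $b$ and $b$ before $a$.

To prove Theorem~\ref{thm:main}, we may assume that
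\[ X = \{ \langle x_1,x_2,\ldots \rangle \in I^{\mathbb{N}} : f_n(x_{n+1}) = x_n \textrm{ for all } n \} \]
for some pointed maps $f_n$, and that $p = \langle 0,0,\ldots \rangle$.  Indeed, represent $X$ as an inverse limit of copies of $[0,1]$, and translate the $n$-th copy by $-p_n$, so that it becomes a subinterval of $I$.  Then extend each bonding map to $I$ by precomposing it with a retraction onto its domain.  The ranges are unchanged by this extension, and hence so is the inverse limit.

We fix this representation, with the metric $d(x,y) = \sum_n 2^{-n}|x_n - y_n|$.  For $m \leq n$ put $f_m^n = f_m \circ \cdots \circ f_{n-1}$, with $f_m^m = \mathrm{id}$, so that $f_m^n(x_n) = x_m$ for $x \in X$.

\section{Inversions and embeddings of the half-plane}
\label{sec:inversions}

\begin{defn}
\label{defn:inversion}
Let $\delta$ be a unit fraction.  A \emph{$\delta$-pair} is a pair $\langle a,b \rangle$ of integer multiples of $\delta$ with $-1 \leq a < 0 < b \leq 1$.  It is a \emph{$\delta$-inversion} of a pointed map $f$ if the right half of $f$ reaches $a$ before $b$, and the left half of $f$ reaches $b$ before $a$.
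\end{defn}

In the language of \cite{aah1}, a $\delta$-inversion is the pair of values of a negative radial departure, when those values are multiples of $\delta$.  The next Lemma is an approximate form of \cite[Lemma~5.1]{aah1}, from which we take the idea of traversing the two halves simultaneously.

\begin{lem}
\label{lem:embed}
If a pointed map $\psi$ has no $\delta$-inversion, then there is an embedding $\Psi \colon \HH \to \HH$ such that $\Psi(o) = o$ and $\|\Psi(w,0) - \langle \psi(w),0 \rangle\| \leq 2\delta$ for all $w \in I$.
\end{lem}

\begin{proof}
Extend $\psi$ to $[-2,2]$, linearly on $[-2,-1]$ and on $[1,2]$, with $\psi(-2) = -2$ and $\psi(2) = 2$.  Let $L = 2/\delta$.  For $0 \leq i \leq L$, let $u_i$ be the largest point of $[-2,0]$ with $\psi(u_i) = -i\delta$, and let $v_i$ be the smallest point of $[0,2]$ with $\psi(v_i) = i\delta$.  Then
\[ -2 = u_L < \cdots < u_0 = 0 = v_0 < \cdots < v_L = 2 .\]
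Consider the relatively open subset
\[ G = \{ \langle u,v \rangle : \psi(u) < \psi(v) + \delta \} \]
of the square $[-2,0] \times [0,2]$.  We claim that whenever $\langle i,j \rangle \neq \langle L,L \rangle$, either
\begin{itemize}
\item $i < L$ and $[u_{i+1},u_i] \times \{v_j\} \subset G$; or
\item $j < L$ and $\{u_i\} \times [v_j,v_{j+1}] \subset G$.
\end{itemize}
The first alternative holds if $j = L$, and the second holds if $i = L$, since $|\psi| \leq 2$.  Suppose that $i,j < L$ and that both fail, and put $a = -(i+1)\delta$ and $b = (j+1)\delta$.  Then $\psi \geq b$ somewhere on $[u_{i+1},u_i]$, and $\psi \leq a$ somewhere on $[v_j,v_{j+1}]$.  So, starting from $0$, the map $\psi$ takes the value $b$ before $a$ going left, and the value $a$ before $b$ going right.  Both events occur within $I$, because $\psi \leq \psi(-1)$ on $[-2,-1]$ and $\psi \geq \psi(1)$ on $[1,2]$.  Thus $\langle a,b \rangle$ is a $\delta$-inversion of the original map, a contradiction.

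Joining $2L$ of these segments, we get a curve $y \mapsto \langle u(y),v(y) \rangle$, $y \in [0,1]$, which runs in $G$ from $\langle 0,0 \rangle$ to $\langle -2,2 \rangle$, with $u$ non-increasing and $v$ non-decreasing.  Replace it by its convex combination with $y \mapsto \langle -2y,2y \rangle$, giving the latter a small positive weight.  The curve remains in $G$, and now $u$ and $v$ are homeomorphisms of $[0,1]$ onto $[-2,0]$ and $[0,2]$.  Define
\[ \lambda(y) = \psi(u(y)), \qquad \rho(y) = \max\{\psi(u(y)),\psi(v(y))\} + \delta y .\]
We have $\lambda(0) = \rho(0) = 0$ and $\lambda < \rho$ on $(0,1]$.  Since the curve lies in $G$, we also have $|\rho(y) - \psi(v(y))| \leq 2\delta$.  The set
\[ R = \{ \langle \xi,\delta y \rangle : 0 \leq y \leq 1, \; \lambda(y) \leq \xi \leq \rho(y) \} \subset \HH \]
is a closed disk, being the image of a triangle under a homeomorphism which is affine on horizontal segments.  The formulas
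\[ \alpha(u(y)) = \langle \lambda(y),\delta y \rangle, \qquad \alpha(v(y)) = \langle \rho(y),\delta y \rangle \]
define an embedding $\alpha$ of $[-2,2]$ into the boundary of $R$, with $\alpha(0) = o$ and $\|\alpha(w) - \langle \psi(w),0 \rangle\| \leq 2\delta$ for all $w$.

The one-point compactification of $\HH$ is also a closed disk, with $I \times \{0\}$ in its boundary.  A homeomorphism between boundary arcs of two closed disks extends to the boundary circles, and then radially to the disks.  Hence $\langle w,0 \rangle \mapsto \alpha(w)$, $w \in I$, extends to an embedding $\Psi \colon \HH \to R$.
\end{proof}

\section{Itineraries of interval maps}
\label{sec:itineraries}

\begin{defn}
\label{defn:itinerary}
A \emph{grid} is a finite set $V$ with $\{-1,0,1\} \subseteq V \subset I$, and $\mesh(V)$ is the largest distance between consecutive points of $V$.  The \emph{$V$-itinerary} of a path is the list of the points of $V$ which it reaches, in order of first arrival.  The $V$-itinerary of a pointed map is the ordered pair of the $V$-itineraries of its left and right halves.
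\end{defn}

For a given grid $V$, there are only finitely many $V$-itineraries.  We now associate a model map $t$ to each of them.  Up to parameterization, $t$ is the radial contour factor of a truncation in the sense of \cite{aah3}, and the factorization is modelled on \cite[Proposition~3.3]{aah1}.

\begin{lem}
\label{lem:model}
Let $V$ be a grid, and let $\mathcal{F}$ be a non-empty family of pointed maps which share a $V$-itinerary.  There is a pointed map $t$ with this same $V$-itinerary and with the following property: for each $f \in \mathcal{F}$, there is a pointed map $r$ such that $r \geq 0$ on $[0,1]$ and $t \circ r$ is $\mesh(V)$-close to $f$.
\end{lem}

\begin{proof}
We define $t$ and $r$ on $[0,1]$, with $r([0,1]) \subseteq [0,1]$.  The mirror image of the construction defines them on $[-1,0]$.

Let $0 = c_0,c_1,\ldots,c_q$ be the $V$-itinerary of the right halves.  If $q = 0$, take $t = r = 0$ on $[0,1]$.  Otherwise let $t(i/q) = c_i$ for $0 \leq i \leq q$, and let $t$ be linear in between.  Let $J_i$ be the convex hull of $\{c_0,\ldots,c_i\}$.  By the Intermediate Value Theorem, $J_i \cap V = \{c_0,\ldots,c_i\}$; in particular $c_i$ is an endpoint of $J_i$.  Since $t([0,i/q]) = J_i$, the right half of $t$ has the required itinerary.

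For $1 \leq i \leq q$, put $A_i = [(i-1)/q,i/q]$.  There is an interval $K_i \supseteq A_i$, with right endpoint $i/q$, which $t$ maps homeomorphically onto $J_i$.  Indeed, if $i = 1$, or if $c_{i-1}$ and $c_i$ have opposite signs, then these two points are the endpoints of $J_i$, and we take $K_i = A_i$.  Otherwise $t$ keeps its direction at $(i-1)/q$, and we take $K_i = K_{i-1} \cup A_i$.  Let $\theta_i \colon I \to K_i$ be the nearest-point retraction onto $J_i$ followed by the inverse of $t {\restriction}_{K_i}$.  Then $\theta_i(c_{i-1}) = (i-1)/q$ and $\theta_i(c_i) = i/q$.

Given $f \in \mathcal{F}$, let $w_i$ be the first point of $[0,1]$ with $f(w_i) = c_i$.  Define $r = \theta_i \circ f$ on $[w_{i-1},w_i]$ for $1 \leq i \leq q$, and $r = \theta_q \circ f$ on $[w_q,1]$.  These definitions agree at the points $w_i$, and $r(0) = 0$.  The interval $f([0,w_i])$ contains $J_i$ and no point of $V \smallsetminus J_i$, so each of its points is within $\mesh(V)$ of $J_i$.  The same is true of $f([0,1])$ and $J_q$.  As $t \circ \theta_i$ is the nearest-point retraction onto $J_i$, it follows that $t \circ r$ is $\mesh(V)$-close to $f$ on $[0,1]$.
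\end{proof}

The following observation, a finite counterpart of \cite[Lemma~3.6]{aah1}, lets us exchange a map for its model without creating inversions.

\begin{lem}
\label{lem:transfer}
Let $\varphi$ be a pointed map, $\delta$ a unit fraction, and $\varepsilon > 0$.  There is a grid $V$ with $\mesh(V) \leq \varepsilon$ such that, for any pointed maps $f$ and $g$ with the same $V$-itinerary, $\varphi \circ f$ and $\varphi \circ g$ have the same $\delta$-inversions.
\end{lem}

\begin{proof}
Take any grid $V$ with $\mesh(V) \leq \varepsilon$ which contains, for each non-zero multiple $c$ of $\delta$, the smallest positive point and the largest negative point of $\varphi^{-1}(c)$, whenever they exist.  A path $\gamma$ which meets $\varphi^{-1}(c)$ first does so at one of these two points.  So for distinct non-zero multiples $c,c'$ of $\delta$, the path $\varphi \circ \gamma$ reaches $c$ before $c'$ exactly when the $V$-itinerary of $\gamma$ has an entry in $\varphi^{-1}(c)$ with no earlier entry in $\varphi^{-1}(c')$.  Apply this to the halves of $f$ and $g$.
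\end{proof}

\section{Removal of inversions}
\label{sec:extremal}

This section contains the key step, which does the work of the bridging lemmas and Lemma~4.1 of \cite{aah2}.  Bridging makes a lift non-negative on carefully selected intervals.  Here we only ever replace its entire right half.

\begin{lem}
\label{lem:extremal}
Let $t$ be a pointed map, let $\varepsilon > 0$ and $m \geq 1$, and let $N$ be an infinite set of integers $n \geq m$.  Suppose that for each $n \in N$ there is a pointed map $r_n$ such that $r_n \geq 0$ on $[0,1]$ and $t \circ r_n$ is $\varepsilon$-close to $f_m^n$.  Then for every unit fraction $\delta$, there exist $\ell \in N$ and a pointed map $\sigma$ such that:
\begin{enumerate}
\item $t \circ \sigma$ is $\varepsilon$-close to $f_m^\ell$; and
\item $\sigma \circ f_\ell^n$ has no $\delta$-inversion, for every $n \in N$ with $n \geq \ell$.
\end{enumerate}
\end{lem}

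\begin{proof}
For a pointed map $g$, let $E(g)$ be the finite set of $\delta$-pairs $\langle a,b \rangle$ such that at least one half of $g$ reaches $a$ before $b$.  That is, $g(w) = a$ for some $w \in I$ such that $g$ omits the value $b$ between $0$ and $w$.  For any pointed map $f$,
\begin{equation}
\label{eq:monotone}
E(g \circ f) \subseteq E(g) .
\end{equation}
Indeed, if $w$ is such a point for $g \circ f$, then $f(w)$ is such a point for $g$, because the image under $f$ of the interval between $0$ and $w$ contains the interval between $0$ and $f(w)$.

For $n \in N$, call a pointed map $g$ a \emph{lift at level $n$} if $t \circ g$ is $\varepsilon$-close to $f_m^n$.  Each $r_n$ is one.  Among all lifts at all levels in $N$, choose a lift $\sigma$, at level $\ell$ say, for which $E(\sigma)$ has as few elements as possible.  Then (1) holds.

Let $n \in N$ with $n \geq \ell$, and suppose that $g = \sigma \circ f_\ell^n$ has a $\delta$-inversion $\langle a,b \rangle$.  Since $g$ and $r_n$ are both lifts at level $n$, so is
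\[ g'(w) = \begin{cases}
g(w) & \textrm{if } w \leq 0 \\
r_n(w) & \textrm{if } w \geq 0 .
\end{cases} \]
The right half of $g'$ takes no negative value.  So $E(g')$ consists of just the pairs contributed by the left half of $g$, and $E(g') \subseteq E(g)$.  The right half of $g$ reaches $a$ before $b$, so $\langle a,b \rangle \in E(g)$.  The left half of $g$ reaches $b$ before $a$, so $\langle a,b \rangle \notin E(g')$.  By \eqref{eq:monotone},
\[ E(g') \subsetneq E(g) \subseteq E(\sigma) ,\]
contrary to the choice of $\sigma$.  This proves (2).
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:main proof}

We obtain $\Omega$ as a limit of successive approximations, in the manner of Anderson and Choquet \cite{anderson-choquet}.  For each $k \geq 0$ we construct an integer $m_k \geq 1$, a pointed map $\sigma_k$, a unit fraction $\delta_k$, and an embedding $\Phi_k \colon \HH \to \HH$ with $\Phi_k(o) = o$.  For $w \in I$ and $x \in X$, write
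\begin{gather*}
B_k(w) = \{ z \in \HH : \|z - \langle w,0 \rangle\| \leq 4\delta_k \}, \\
s_k(x) = \sigma_k(x_{m_k}), \qquad Q_k(x) = \Phi_k(B_k(s_k(x))) .
\end{gather*}
We require \ref{rec:a} for $k \geq 0$, and \ref{rec:b}--\ref{rec:d} for $k \geq 1$:
\begin{enumerate}[label=(\alph*)]
\item \label{rec:a} $\sigma_k \circ f_{m_k}^n$ has no $\delta_k$-inversion, for infinitely many $n \geq m_k$;
\item \label{rec:b} $\diam\, \Phi_k(B_k(w)) < 1/k$ for all $w \in I$;
\item \label{rec:c} $Q_k(x) \subseteq Q_{k-1}(x)$ for all $x \in X$; and
\item \label{rec:d} if $Q_k(x) \cap Q_k(y) \neq \emptyset$, then $d(x,y) < 1/k$.
\end{enumerate}

Start with $m_0 = 1$, $\sigma_0 = 0$, $\delta_0 = 1$ and $\Phi_0 = \mathrm{id}$.  Let $k \geq 1$, and suppose that stage $k-1$ is complete.

\medskip
\textbf{Step 1: a finer coordinate.}  Choose $m \geq m_{k-1}$ with $2^{1-m} < 1/k$, so that $x_m = y_m$ implies $d(x,y) < 1/k$.  Put $\varphi = \sigma_{k-1} \circ f_{m_{k-1}}^m$, so that $s_{k-1}(x) = \varphi(x_m)$.  By compactness there is $\varepsilon > 0$ such that, for $x,y \in X$ and $w,w' \in I$,
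\begin{align}
|x_m - y_m| \leq 3\varepsilon \quad &\Longrightarrow \quad d(x,y) < 1/k , \label{eq:fine} \\
|w - w'| \leq \varepsilon \quad &\Longrightarrow \quad |\varphi(w) - \varphi(w')| \leq \delta_{k-1} . \label{eq:phi}
\end{align}

\textbf{Step 2: the embedding $\Phi_k$.}  Let $V$ be the grid given by Lemma~\ref{lem:transfer} for $\varphi$, $\delta_{k-1}$ and $\varepsilon$.  By \ref{rec:a} at stage $k-1$ and the pigeonhole principle (used in the same way in \cite[Lemma~6.2]{aah3}), there is an infinite set $N$ of integers $n \geq m$ for which the maps $\varphi \circ f_m^n$ have no $\delta_{k-1}$-inversion and the maps $f_m^n$ share a $V$-itinerary.  Lemma~\ref{lem:model}, applied to $\{f_m^n : n \in N\}$, gives a map $t$ with this itinerary, and maps $r_n$, $n \in N$, satisfying the hypothesis of Lemma~\ref{lem:extremal}.

By the choice of $V$, the map $\varphi \circ t$ has no $\delta_{k-1}$-inversion.  So Lemma~\ref{lem:embed} gives an embedding $\Psi \colon \HH \to \HH$ with $\Psi(o) = o$ and
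\begin{equation}
\label{eq:Psi}
\|\Psi(w,0) - \langle \varphi(t(w)),0 \rangle\| \leq 2\delta_{k-1} \quad \textrm{for all } w \in I .
\end{equation}
Let $\Phi_k = \Phi_{k-1} \circ \Psi$.

\medskip
\textbf{Step 3: the scale $\delta_k$ and the lift $\sigma_k$.}  The maps $\Phi_k$, $\Psi$ and $t$ are uniformly continuous on compact sets.  Choose a unit fraction $\delta_k$ so small that \ref{rec:b} holds and, for all $w,w' \in I$,
\begin{gather}
\diam\, \Psi(B_k(w)) \leq \delta_{k-1} , \label{eq:box} \\
|w - w'| \leq 8\delta_k \quad \Longrightarrow \quad |t(w) - t(w')| \leq \varepsilon . \label{eq:t}
\end{gather}
Now apply Lemma~\ref{lem:extremal} with $\delta = \delta_k$, and let $m_k = \ell$ and $\sigma_k = \sigma$.  Conclusion (2) of that Lemma gives \ref{rec:a}, and conclusion (1) gives
\begin{equation}
\label{eq:lift}
|t(s_k(x)) - x_m| \leq \varepsilon \quad \textrm{for all } x \in X .
\end{equation}

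To check \ref{rec:c}, let $x \in X$, $w = s_k(x)$ and $z \in B_k(w)$.  Then
\begin{align*}
\|\Psi(z) - \langle s_{k-1}(x),0 \rangle\| \leq{} & \|\Psi(z) - \Psi(w,0)\| + \|\Psi(w,0) - \langle \varphi(t(w)),0 \rangle\| \\
& + |\varphi(t(w)) - \varphi(x_m)| .
\end{align*}
The first term on the right is at most $\delta_{k-1}$ by \eqref{eq:box}, the second is at most $2\delta_{k-1}$ by \eqref{eq:Psi}, and the third is at most $\delta_{k-1}$ by \eqref{eq:lift} and \eqref{eq:phi}.  So $\Psi(z) \in B_{k-1}(s_{k-1}(x))$, and applying $\Phi_{k-1}$ yields \ref{rec:c}.

To check \ref{rec:d}, suppose that $Q_k(x)$ meets $Q_k(y)$.  Since $\Phi_k$ is one-to-one, $|s_k(x) - s_k(y)| \leq 8\delta_k$.  By \eqref{eq:t} and \eqref{eq:lift}, $|x_m - y_m| \leq 3\varepsilon$, and so $d(x,y) < 1/k$ by \eqref{eq:fine}.  Stage $k$ is now complete.

\medskip
By \ref{rec:b} and \ref{rec:c}, for each $x \in X$ the compact sets $Q_k(x)$ intersect in a single point $\Omega(x) \in \HH$.  Both $\Omega(x)$ and $\Phi_k(s_k(x),0)$ belong to $Q_k(x)$.  Hence $\Omega$ is the uniform limit of the maps $x \mapsto \Phi_k(s_k(x),0)$, each of which sends $p$ to $o$.  So $\Omega$ is continuous and $\Omega(p) = o$.  By \ref{rec:d}, $\Omega$ is one-to-one, and since $X$ is compact it is an embedding.  This proves Theorem~\ref{thm:main}. \qed

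\section{Discussion and questions}
\label{sec:discussion}

Like the embedding of \cite{aah3}, the embedding $\Omega$ is \emph{thin}: its image can be covered by chains of arbitrarily small connected open subsets of the plane.  To see this, cut the rectangle $\bigcup_{w \in I} B_k(w)$ along the vertical lines through the multiples of $\delta_k$.  Each piece lies in some $B_k(w)$.  So the images of the pieces under $\Phi_k$ are continua of diameter less than $1/k$ which cover $\Omega(X)$, and only consecutive ones meet.  Sufficiently small neighborhoods of these continua form the required chain.

The consequences drawn from the theorem in \cite[Section~7]{aah3} follow as before.  These include the answer to Mayer's question: an arc-like continuum with a non-degenerate indecomposable subcontinuum has uncountably many inequivalent plane embeddings.  Our proof bypasses, and so does not reprove, the intermediate result of \cite{aah3} on representing $X$ by bonding maps with no negative radial departures at all, which is applied in \cite{ammerlaan-hoehn}.

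The exchange in Lemma~\ref{lem:extremal} cuts a lift at a single base point, where all lifts agree.  It does not directly address the following problem from \cite{aah3}.

\begin{question*}
Can any finitely many prescribed points of an arc-like continuum be made accessible in one and the same plane embedding?
\end{question*}

\end{document}
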